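\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\def\CM{\operatorname{\mathsf{CM}}}
\def\lCM{\operatorname{\underline{\mathsf{CM}}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\add{\operatorname{\mathsf{add}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\perf{\operatorname{\mathsf{perf}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\RHom{\operatorname{\mathsf{RHom}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Cok{\operatorname{\mathsf{Coker}}}
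\def\D{\mathsf{D}}
\def\Db{\mathsf{D}^{\mathsf b}}
\def\Ds{\mathsf{D}_{\mathsf{sg}}}
\def\H{\mathsf{H}}
\def\syz{\mathsf{\Omega}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\m{\mathfrak{m}}

\begin{document}
\title{Proper resolving subcategories of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring, and let $\CM_0(R)$ be the category of maximal Cohen--Macaulay modules that are locally free on the punctured spectrum. Dao and Takahashi proved that $R$ is an isolated singularity if $\CM_0(R)$ has finite dimension. We first strengthen this: a module that builds $\CM_0(R)$ in $n$ steps by extensions and direct summands builds every maximal Cohen--Macaulay module in $n$ steps. We then disprove the natural extension of their theorem to arbitrary nontrivial resolving subcategories. We construct a Gorenstein local ring with a non-isolated singularity for which $\CM_0(R)$ contains a nontrivial resolving subcategory of finite dimension. In particular, a singularity category can have a nonzero proper thick subcategory of finite Rouquier dimension. This already happens over a local ring of length eight.
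\end{abstract}
\maketitle

\section{Introduction}

Following work of Bondal and Van den Bergh \cite{BV}, Rouquier \cite{R} attached to each triangulated category a dimension, which counts the cones needed to reach every object from a single one. Dao and Takahashi \cite{DT} carried this invariant over to resolving subcategories of modules, using extensions and syzygies in place of cones and shifts.

Proper subcategories tend to have infinite dimension. Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek \cite{OS} showed this for proper thick subcategories of bounded derived categories that contain the perfect complexes. Elagin and Lunts \cite{EL} showed it for all nonzero proper thick subcategories of the bounded derived category of a connected noetherian affine scheme.

Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$. We write $\CM(R)$ for the category of maximal Cohen--Macaulay modules, and $\CM_0(R)$ for its subcategory of modules that are locally free on the punctured spectrum. Stable categories are underlined. The main theorem of Dao and Takahashi \cite[Theorem 1.1]{DT} says that if $\CM_0(R)$ has finite dimension, then $R$ is an isolated singularity, that is, $\CM_0(R)=\CM(R)$. It gives the same conclusion for $\lCM_0(R)$ when $R$ is Gorenstein, and it relates these conditions to annihilators of $\Ext$ and $\Tor$.

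The conditions on annihilators were refined by Dey and Takahashi \cite{DeT} and by Kimura \cite{K}. Versions over rings that need not be Cohen--Macaulay appear in \cite{M} and in the recent preprint \cite{SG}.

This paper examines two ways of strengthening the theorem. The first is to let the generator be arbitrary. Denote by $|G|_n$ the category of modules built from $G$ by direct sums, direct summands and $n-1$ extensions.

\begin{thm}\label{A}
Let $R$ be a Cohen--Macaulay local ring, $G$ a finitely generated $R$-module and $n\ge1$. If $\CM_0(R)\subseteq|G|_n$, then $\CM(R)\subseteq|G|_n$.
\end{thm}

If $\CM_0(R)$ has finite dimension, then the proof of \cite[Proposition 6.1]{DT} shows that $\CM_0(R)\subseteq|R\oplus\syz^dk|_n$ for some $n$. So Theorem \ref{A} recovers the equality $\CM_0(R)=\CM(R)$ in that case. It also applies to non-isolated singularities, and it preserves the number of steps.

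The second way is to let the subcategory be arbitrary.

\begin{ques}\label{Q}
Let $\X\subseteq\CM(R)$ be a resolving subcategory of finite dimension that contains a nonfree module. Is $\X=\CM(R)$? If $\X\subseteq\CM_0(R)$, is $R$ at least an isolated singularity? Likewise, is a nonzero thick subcategory of finite dimension in the singularity category $\Ds(R)$ always the whole category?
\end{ques}

The answers are affirmative for hypersurfaces by \cite[Theorem 1.4]{DT}. That theorem also treats subcategories containing $\syz^dk$, under conditions on the punctured spectrum; see \cite{SG} for further results of this kind. Mifune and Tanigawa \cite[Theorem 3.2]{MT} proved, over every local ring, that a resolving subcategory of finite type containing a nonfree module equals $\CM(R)$. Our main result is that all three parts of Question \ref{Q} have negative answers.

\begin{thm}\label{B}
Let $k$ be a field of characteristic zero. There exist a one-dimensional complete Gorenstein local $k$-algebra $R$ and a resolving subcategory $\X$ of $\mod R$ with the following properties.
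\begin{enumerate}[\rm(1)]
\item The ring $R$ is singular at every prime ideal. In particular, it is not an isolated singularity.
\item One has $\add R\subsetneq\X\subsetneq\CM_0(R)\subsetneq\CM(R)$, and $\X$ has finite dimension.
\item The stable category $\underline\X$ is a nonzero proper thick subcategory of $\lCM_0(R)$, and it has finite dimension.
\end{enumerate}
\end{thm}

Thus in neither part of \cite[Theorem 1.1]{DT} can the category be replaced by an arbitrary nontrivial resolving or thick subcategory of it. Passing to preimages in the derived category gives the following. It shows that the theorems of \cite{OS,EL} do not descend to singularity categories, and that \cite[Corollary 1.5]{DT} does not extend from hypersurfaces to Gorenstein rings.

\begin{cor}
There are a Gorenstein local ring $R$ and a thick subcategory $\Y$ with $\perf R\subsetneq\Y\subsetneq\Db(\mod R)$ such that $\Y/\perf R$ has finite dimension.
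\end{cor}

For singularity categories there is a much smaller example.

\begin{thm}\label{C}
Let $k$ be a field of characteristic zero, and let
$$
R=k[s,a,b,c]/(s^2,\ a^2-sb,\ b^2-sc,\ ab,\ ac,\ bc,\ c^2).
$$
This is a local ring of length eight with $\m^3=0$. The thick subcategory of $\Ds(R)$ generated by $R/(a,b,c)$ is nonzero and proper, and it has dimension at most one.
\end{thm}

Both rings are flat over $S=k[s]/(s^2)$, and the subcategories are generated by a section $R\to S$. Flatness over $S$ keeps the residue field out of the subcategory. Finiteness of the dimension comes from the fact that, in characteristic zero, tensor powers of a nontrivial nilpotent Jordan block contain arbitrarily large blocks. Our examples do not contain $\syz^dk$. We do not settle Question \ref{Q} for subcategories that contain $\syz^dk$, nor in positive characteristic.

The paper is arranged as follows. Section 2 fixes notation, and Section 3 proves Theorem \ref{A}. Section 4 establishes a uniform bound for generation over a certain dg algebra. In Section 5 we realize this algebra as a Koszul complex and deduce Theorem \ref{B}. Section 6, which is independent of Sections 3--5, proves Theorem \ref{C}.

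\section{Preliminaries}

We collect here the definitions and one general lemma.

\begin{conv}
Local rings are commutative and noetherian, and subcategories are full and closed under isomorphisms. Complexes are graded homologically, with $Y[1]_i=Y_{i-1}$. For a ring or dg algebra $A$, we denote by $\Db(A)$ the subcategory of $\D(A)$ of objects whose total homology is finitely generated. We put $\Ds(A)=\Db(A)/\thick A$. For a Gorenstein local ring $R$ we identify $\Ds(R)$ with $\lCM(R)$; see \cite[Theorem 4.4.1]{B}.
\end{conv}

\begin{dfn}
(1) For subcategories $\X,\Y$ of a triangulated category, $\X*\Y$ consists of the objects $Z$ that lie in an exact triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. In $\mod R$ we use short exact sequences instead. For a subcategory $\C$, set $\C_1=\add\C$ and $\C_n=\add(\C_{n-1}*\C_1)$. Then $\C_m*\C_n\subseteq\C_{m+n}$.

(2) Let $G$ be an object of a triangulated category. We write $\langle G\rangle_n$ for $\C_n$ when $\C=\{G[i]\mid i\in\mathbb Z\}$, and $\langle G\rangle_n^-$ for $\C_n$ when $\C=\{G[i]\mid i\le-1\}$.

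(3) Let $G\in\mod R$. We write $[G]_n$ for $\C_n$ when $\C=\{R\}\cup\{\syz^iG\mid i\ge0\}$, and $|G|_n$ for $\C_n$ when $\C=\{G\}$.

(4) A subcategory of $\mod R$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies. The \emph{dimension} of a resolving (respectively, thick) subcategory $\X$ is the infimum of the integers $n$ such that $\X=[G]_{n+1}$ (respectively, $\X=\langle G\rangle_{n+1}$) for some $G\in\X$.
\end{dfn}

The next lemma is the usual argument behind \cite[Proposition 2.2.4]{BV}.

\begin{lem}\label{fac}
Let $\mathcal D$ be a triangulated subcategory of a triangulated category, and let $\C',\C''\subseteq\mathcal D$. Let $Y'\to Y\to Y''\to Y'[1]$ be an exact triangle. Suppose that every morphism from an object of $\mathcal D$ to $Y'$ factors through $\C'$, and that every such morphism to $Y''$ factors through $\C''$. Then every morphism from an object of $\mathcal D$ to $Y$ factors through $\C'*\C''$.
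\end{lem}

\begin{proof}
Let $f:X\to Y$ with $X\in\mathcal D$. The composite $X\to Y''$ factors through some $C''\in\C''$. Let $X'\in\mathcal D$ be the fiber of $X\to C''$. The composite $X'\to X\to Y$ lifts to $Y'$, so it factors as $X'\to C'\to Y$ with $C'\in\C'$. Hence $f$ factors through the homotopy pushout of $X\leftarrow X'\to C'$, which lies in $\C'*\C''$.
\end{proof}

\section{Generating $\CM(R)$ from $\CM_0(R)$}

In this section we combine the ghost lemma with Krull's intersection theorem, in the spirit of \cite{OS}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $M\in\CM(R)$ and put $M_0=M$. Morphism modules in $\Db(R)$ are finitely generated. So we can choose exact triangles $G_i\to M_i\to M_{i+1}\to G_i[1]$ such that $G_i\in\add G$ and $\Hom(G,G_i)\to\Hom(G,M_i)$ is surjective. Let $\eta:M\to M_n$ be the composite.

Each map $M_i\to M_{i+1}$ kills all morphisms from $\add G$. By induction on $n$, the map $\eta$ kills all morphisms from $|G|_n$ to $M$. The fiber of $\eta$ is an iterated extension of $G_0,\dots,G_{n-1}$, so it is a module in $|G|_n$. It therefore suffices to prove that $\eta=0$.

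Suppose that $\eta\ne0$, and regard $\eta$ as an element of $\H_0(C)$, where $C=\RHom_R(M,M_n)$. For $x\in\m$, the kernel of $\H_0(C)\to\H_0(K(x^j)\otimes C)$ is $x^j\H_0(C)$, where $K(-)$ denotes the Koszul complex. By Krull's intersection theorem, $\eta$ has nonzero image for large $j$. The homology modules of $K(x^j)\otimes C$ are again finitely generated, so we can repeat this. We obtain a system of parameters $\boldsymbol y=y_1,\dots,y_d$ such that $\eta$ has nonzero image in $\H_0(K(\boldsymbol y)\otimes C)$.

By adjunction, this means that the composite of $\eta$ with the natural map
$$
(M/\boldsymbol yM)[-d]\cong\Hom_R(K(\boldsymbol y),M)\longrightarrow M
$$
is nonzero. This map is an element of $\Ext^d_R(M/\boldsymbol yM,M)$, so it factors through $\syz^d(M/\boldsymbol yM)$. That module lies in $\CM_0(R)\subseteq|G|_n$, which is a contradiction.
\end{proof}

\section{Generation over a short Gorenstein dg algebra}

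This section is the technical core of the proof of Theorem \ref{B}. From now on $k$ is a field of characteristic zero and $S=k[s]/(s^2)$. In this section, unadorned tensor products are taken over $S$.

\begin{nota}\label{nota}
(1) For integers $a\le b$, let $I_{a,b}$ be the complex $S\xrightarrow{s}S\xrightarrow{s}\cdots\xrightarrow{s}S$ in degrees $b,\dots,a$. Put $J=I_{0,2}$.

(2) Let $P_0$ be a complex of finite free $S$-modules in degrees $0,1,2$. We assume that it decomposes, as a complex, as
$$
P_0=J\oplus Sw\oplus P_0',\qquad \deg w=2.
$$
Define a graded-commutative dg algebra by two trivial extensions:
$$
A=(S\ltimes P_0)\ltimes\Hom_S(S\ltimes P_0,S)[2]=S\oplus P\oplus Sz.
$$
Here $P=P_0\oplus P_0^\vee$ with $P_0^\vee=\Hom_S(P_0,S)[2]$, and $z$ is a cycle of degree $2$. The complex $P$ lives in degrees $0,1,2$.

We have $zP=0$, $z^2=0$ and $pp'=q(p,p')z$ for $p,p'\in P$. The pairing $q$ is perfect. It vanishes on $P_0\otimes P_0$ and on $P_0^\vee\otimes P_0^\vee$, and between $P_0$ and $P_0^\vee$ it is evaluation up to sign.

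(3) Complexes of $S$-modules are viewed as dg $A$-modules through the augmentation $A\to S$. We put $\T=\Ds(A)$.
\end{nota}

Our goal is the following statement.

\begin{thm}\label{dg}
Every object of $\thick_{\Db(A)}S$ belongs to $\langle S\rangle^-_{36}$ in $\T$.
\end{thm}

We begin by describing the syzygies and cosyzygies of $S$. This is a relative form of the familiar linear resolution over a Gorenstein ring with $\m^3=0$; see \cite{AIS}.

Choose a homogeneous basis of $P_0$, and add the dual basis to get a basis $\{a_i\}$ of $P$. Define $\gamma=\sum a_i\otimes b_i\in P\otimes P$ by requiring $\sum q(p,a_i)b_i=p$ for all $p\in P$. Then $b_i$ is, up to sign, the basis element paired with $a_i$. Differentiating the defining identity shows that $\gamma$ is a cycle, and it has degree $2$.

Let $U=\bigoplus_{m\ge0}U_m$ be the tensor algebra of $P$ modulo the ideal $(\gamma)$, graded by tensor length. Let $V_m\subseteq P^{\otimes m}$ be the intersection of the kernels of the $m-1$ maps that apply $q$ to two adjacent factors. Thus $V_0=S$ and $V_1=P$. We set $U_{-1}=V_{-1}=0$. The coefficients of $q$ and $\gamma$ lie in $k$, so $U_m$ and $V_m$ are complexes of finite free $S$-modules in degrees $0,\dots,2m$.

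\begin{lem}\label{inj}
Let $m\ge1$. The map $U_{m-1}\to P\otimes U_m$, $u\mapsto\sum a_i\otimes b_iu$, is injective. The map $q\otimes1:P\otimes V_m\to V_{m-1}$ is surjective.
\end{lem}

\begin{proof}
The differentials play no role, and both maps are obtained by base change from $k$. So we may work over $k$.

Take a basis element $a$ of $P_0$, with dual element $a^*$. Order words by length and then lexicographically, with $a$ as the largest letter. The leading word of $\gamma$ is $aa^*$, which has no overlap with itself. By the diamond lemma \cite{Be}, the words not containing $aa^*$ form a basis of $U$. Hence left multiplication by $a^*$ is injective on $U$. The first map has $u\mapsto\pm a\otimes a^*u$ as a component, so it is injective.

The dual of $V_m$ is the component of length $m$ in the tensor algebra of the dual of $P$ modulo $(q)$. The tensor $q$ has the same shape as $\gamma$, and the transpose of the second map is the analogue of the first map for this algebra. So the transpose is injective.
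\end{proof}

Let $Y',Y''$ be complexes of $S$-modules with a chain map $P\otimes Y'\to Y''$. Then $Y'\oplus Y''$ is a dg $A$-module, on which $P$ acts through this map, $PY''=0$, and $z$ acts as zero. We call $Y'$ its \emph{top} and $Y''$ its \emph{bottom}. The bottom is a submodule, and the quotient is the top. Define
$$
L_m=U_m\oplus U_{m+1}\quad(m\ge-1),\qquad M_m=V_m\oplus(z\otimes V_{m-1})\quad(m\ge0).
$$
Here $P$ acts on $L_m$ by left multiplication, and on $M_m$ by $p\cdot v=z\otimes(q\otimes1)(p\otimes v)$. Note that $L_{-1}=M_0=S$.

\begin{lem}\label{syz}
For $m\ge0$ there are exact sequences of dg $A$-modules
$$
0\to L_{m-1}[2]\to A\otimes U_m\to L_m\to0,\qquad 0\to M_{m+1}\to A\otimes V_m\to M_m\to0.
$$
Consequently, in $\T$ one has $M_m\cong S[-m]$, and $L_m\otimes Q\cong Q[3m+3]$ for every bounded complex $Q$ of finite free $S$-modules.
\end{lem}

\begin{proof}
In both sequences the right-hand map is the action of $A$ on the top.

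The first such map is surjective. Its kernel is the direct sum of $z\otimes U_m$ and $\Ker(P\otimes U_m\to U_{m+1})$. By the definition of $U$, the latter is the image of the injection in Lemma \ref{inj}. Moreover, $p\cdot\sum a_i\otimes b_iu=z\otimes pu$. So the kernel is isomorphic to $L_{m-1}[2]$.

The second map is surjective by Lemma \ref{inj}. Its kernel is $V_{m+1}\oplus(z\otimes V_m)=M_{m+1}$.

All terms are free over $S$, so the sequences remain exact after tensoring with $Q$. The middle terms are perfect over $A$, and the last assertion follows by induction.
\end{proof}

The key point is that one extension suffices to produce any tensor power of $J$.

\begin{lem}\label{key}
For every $m\ge1$, one has $J^{\otimes m}\in\add\bigl(S[-m-3]*S[3m+1]\bigr)$ in $\T$.
\end{lem}

\begin{proof}
Let $J'\subseteq P_0^\vee$ be the direct summand dual to $J$, and choose an isomorphism of complexes $\varphi:J\to J'$. Let $\pi$, $\pi'$ and $\rho$ be the projections of $P$ onto $J$, $J'$ and $Sw$, respectively.

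Since $\gamma$ has no component in $P_0\otimes P_0$, the projection $P^{\otimes j}\to P_0^{\otimes j}$ factors through $U_j$ for all $j$. Since $q$ vanishes on $J'\otimes J'$, we have $J'^{\otimes m}\subseteq V_m$. Thus there are chain maps
$$
\theta=(\varphi\pi)^{\otimes m}:U_m\to V_m,\qquad \psi=(\varphi^{-1}\pi')^{\otimes m}:V_m\to J^{\otimes m},
$$
and $\psi\theta=\pi^{\otimes m}$.

Put $Q=Sw\otimes J^{\otimes m}\cong J^{\otimes m}[2]$. Let $E$ be the dg $A$-module with top $V_m$, bottom $(z\otimes V_{m-1})\oplus Q$, and action
$$
p\cdot v=\bigl(z\otimes(q\otimes1)(p\otimes v),\ \rho(p)\otimes\psi(v)\bigr).
$$
There is an exact sequence $0\to Q\to E\to M_m\to0$. We claim that the inclusion $Q\to E$ factors through $L_m$.

Consider the chain map from $P\otimes P^{\otimes m}$ to the bottom of $E$ given by $p\otimes u\mapsto p\cdot\theta(u)$. Both $q(p,-)|_{J'}$ and $\rho(p)$ depend only on the component of $p$ in $P_0$. So this map factors through the projection onto $P_0^{\otimes(m+1)}$, and hence through $U_{m+1}$. Together with $\theta$, it defines a homomorphism $f:L_m\to E$ of dg $A$-modules.

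Let $\iota:Q\to U_{m+1}\subseteq L_m$ be given by $w\otimes u\mapsto wu$. As $q(w,J')=0$, we have $f\iota(w\otimes u)=(0,w\otimes u)$ for $u\in J^{\otimes m}$. This proves the claim.

Let $C$ be the homotopy pullback of $Q\to E\xleftarrow{f}L_m$. There is an exact triangle $M_m[-1]\to C\to L_m\to M_m$. By the claim, $C\to Q$ is a split epimorphism. Lemma \ref{syz} now gives $J^{\otimes m}[2]\in\add\bigl(S[-m-1]*S[3m+3]\bigr)$.
\end{proof}

Here is where characteristic zero is needed.

\begin{lem}\label{low}
Let $Q$ be a complex of finite free $S$-modules in degrees $a,\dots,b$, where $a\le b$ and $3b-a\le-4$. Then $Q\in\langle S\rangle_3^-$ in $\T$.
\end{lem}

\begin{proof}
We may assume that $Q$ is minimal. A minimal complex has the form $(S\otimes_kW,s\delta)$, where $W$ is a graded vector space and $\delta$ is an arbitrary operator of degree $-1$. By the graded Jordan normal form for $\delta$, it is a direct sum of complexes $I_{c,e}$. If $a\le c\le e\le b$, then $3e-c\le3b-a$. So we may assume that $Q=I_{a,b}$. Note that $b\le-2$.

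Consider the minimal complex $J^{\otimes m}$. By the sign rule, its operator $\delta^2$ is the sum of the operators $\delta^2$ of the $m$ factors. Let $e_2,e_1,e_0$ be the standard basis of $J$. Then
$$
\delta^{2m}(e_2^{\otimes m})=m!\,e_0^{\otimes m}\ne0.
$$
Since $J^{\otimes m}$ lives in degrees $0,\dots,2m$, it has $I_{0,2m}$ as a direct summand.

If $a=b$, then $Q=S[b]\in\langle S\rangle_1^-$. If $b-a=2m>0$, then Lemma \ref{key} gives
$$
Q\in\add\bigl(S[a-m-3]*S[a+3m+1]\bigr).
$$
Here $a+3m+1=(3b-a)/2+1\le-1$, so $Q\in\langle S\rangle_2^-$. If $b-a$ is odd, then $Q\in I_{a,b-1}*S[b]\subseteq\langle S\rangle_3^-$.
\end{proof}

The restriction on degrees can be removed at a bounded cost.

\begin{prop}\label{perf}
Every perfect complex $Q$ over $S$ belongs to $\langle S\rangle^-_{12}$ in $\T$.
\end{prop}

\begin{proof}
We may assume that $Q$ consists of finite free modules in degrees $-c,\dots,c$. Put $m=3c+3$. By Lemma \ref{syz}, we have $Q\cong(L_m\otimes Q)[-3m-3]$ in $\T$. This is an extension of the two complexes $(U_j\otimes Q)[-3m-3]$ with $j=m,m+1$.

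Each of these complexes lives in the degrees from $-3m-3-c$ to $c-m-1$. By brutal truncation, each is an extension of two complexes living in the ranges
$$
[-3m-3-c,\ -2m-3]\qquad\text{and}\qquad[-2m-2,\ c-m-1].
$$
For these ranges the number $3b-a$ equals $c-3m-6$ and $3c-m-1$, respectively. Both are at most $-4$. Thus $Q$ is built from four complexes to which Lemma \ref{low} applies.
\end{proof}

It remains to pass from complexes over $S$ to arbitrary objects of $\thick S$.

\begin{prop}\label{three}
Let $\mathcal P\subseteq\Db(A)$ consist of the perfect complexes over $S$. Then $\thick_{\Db(A)}S=\add(\mathcal P*\mathcal P*\mathcal P)$.
\end{prop}

\begin{proof}
Only the inclusion from left to right needs proof. Let $\mathcal H$ be the subcategory of $\D(S)$ of complexes $H$ such that $\H_i(H)=0$ for $i\gg0$ and every morphism from an object of $\Db(S)$ to $H$ factors through a perfect complex. By Lemma \ref{fac}, it is thick.

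Splicing the second exact sequences of Lemma \ref{syz} gives a semifree resolution of $S$ over $A$. It yields
$$
\RHom_A(S,S)\cong\bigoplus_{m\ge0}\Hom_S(V_m,S)[-m].
$$
The $m$th summand is perfect and lives in degrees at most $-m$. Hence a morphism from a bounded complex factors through a finite subsum, and $\RHom_A(S,S)\in\mathcal H$. It follows that $\RHom_A(S,Y)\in\mathcal H$ for every $Y\in\thick S$.

Next, let $H\in\mathcal H$ and $X\in\Db(A)$. We claim that every morphism $X\to H$ in $\D(A)$ factors through $\mathcal P$. By adjunction, it corresponds to a morphism $S\otimes^{\mathsf L}_AX\to H$ in $\D(S)$. The homology of the source is degreewise finitely generated and vanishes in low degrees. The homology of $H$ vanishes in high degrees. So the morphism factors through a truncation of the source that lies in $\Db(S)$, and hence through a perfect complex. Adjunction gives the claim.

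Now let $Y\in\thick S$, and put $H=\RHom_A(S,Y)$. Apply $\Hom_A(-,I)$ to the filtration $A\supseteq P\oplus Sz\supseteq Sz$, where $I$ is a semi-injective resolution of $Y$. This gives
$$
Y\in H*\Hom_S(P,H)*H[-2],
$$
where $A$ acts on all three terms through $S$. These terms lie in $\mathcal H$. By the claim and Lemma \ref{fac}, the identity of $Y$ factors through $\mathcal P*\mathcal P*\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dg}]
Combine Propositions \ref{perf} and \ref{three}.
\end{proof}

\section{A Gorenstein ring with a proper subcategory of finite dimension}

In this section we construct the ring of Theorem \ref{B}. Put $\Lambda=S[[t]]$, and let a bar denote reduction modulo $t$. We call a finite free commutative $\Lambda$-algebra $C$ \emph{generically split} if the algebra $C[1/t]$ is a product of copies of $\Lambda[1/t]$. We use the amalgamated duplication of D'Anna and Fontana \cite{DF} in the following form.

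\begin{lem}\label{dup}
Let $C$ be generically split, and let $N$ be a $C$-module that is finite free over $\Lambda$. Suppose that $N[1/t]\cong eC[1/t]$ for an idempotent $e\in C[1/t]$. Then $C\oplus N$ has the structure of a $C$-algebra that is generically split and reduces to $\overline C\ltimes\overline N$ modulo $t$.
\end{lem}

\begin{proof}
After multiplying the given isomorphism by a power of $t$, we may regard $N$ as an ideal of $C$. Define
$$
(c,n)(c',n')=(cc',\ cn'+c'n+tnn').
$$
The map $(c,n)\mapsto(c,c+tn)$ identifies $C\oplus N$ with a subring of $C\times C$. After inverting $t$, this subring is isomorphic to $C[1/t]\times eC[1/t]$. The reduction modulo $t$ can be read off from the formula.
\end{proof}

Let $B$ be the quotient of $\Lambda[x,y]$ by the four elements
$$
x(x-t)(x-2t),\quad x(x-t)y,\quad xy(y-t),\quad y(y-t)(y-2t).
$$
It is spanned by the six monomials of degree at most two. The relations vanish at the six points $(it,jt)$ with $i,j\ge0$ and $i+j\le2$. The matrix of values of the six monomials at these points is invertible over $\Lambda[1/t]$. Hence $B$ is free of rank six and generically split, and $\overline B=S[x,y]/(x,y)^3$.

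Let $N$ be the free $\Lambda$-module with basis $n_0,n_1,n_2$, with operators
\begin{align*}
xn_0&=sn_1,& xn_1&=tn_1,& xn_2&=tn_2,\\
yn_0&=0,& yn_1&=sn_2,& yn_2&=tn_2.
\end{align*}
The basis $n_0-(s/t)n_1,\ n_1-(s/t)n_2,\ n_2$ of $N[1/t]$ consists of common eigenvectors, with eigenvalues $(0,0)$, $(t,0)$ and $(t,t)$. These are three of the six points. So $x$ and $y$ commute, $N$ is a $B$-module, and Lemma \ref{dup} applies to it.

Let $C=B\oplus N$ be the resulting algebra. The module $\Hom_\Lambda(C,\Lambda)[1/t]$ is free of rank one over $C[1/t]$. A second application of Lemma \ref{dup} gives the ring
$$
R=C\oplus\Hom_\Lambda(C,\Lambda).
$$
It is free of rank $18$ over $\Lambda$, and
\begin{equation*}
R[1/t]\cong\Lambda[1/t]^{18},\qquad \overline R=\overline C\ltimes\Hom_S(\overline C,S),\qquad \overline C=\overline B\ltimes\overline N.
\end{equation*}
The ring $\overline R$ is the trivial extension of an artinian local ring by its canonical module, so it is Gorenstein and local. Therefore $R$ is a complete Gorenstein local ring of dimension one.

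The projections $R\to\overline R\to\overline B\to S$ give a homomorphism of $S$-algebras. We write $G$ for $S$ viewed as an $R$-module in this way. The Koszul complex $K=K(t,x,y;R)$ is a dg $S$-algebra, and $R\to S$ extends to an augmentation $K\to S$.

\begin{lem}\label{kos}
The dg algebra $K$ is connected to a dg algebra $A$ as in Notation \ref{nota} by quasi-isomorphisms of augmented dg $S$-algebras.
\end{lem}

\begin{proof}
Since $t$ is $R$-regular, $K\to K(x,y;\overline R)$ is a quasi-isomorphism. Put $K'=K(x,y;\overline C)$. By the self-duality of the Koszul complex,
$$
K(x,y;\overline R)\cong K'\ltimes\Hom_S(K',S)[2].
$$

The ideal $(x,y)^3$ of $k[x,y]$ has a linear resolution. So the homology of $K(x,y;k[x,y]/(x,y)^3)$ in positive degrees is represented by cycles with coefficients in $(x,y)^2$. Choose a graded space $Z$ of such cycles that maps isomorphically onto that homology. Then $Z_2\ne0$, as it is the socle. Put
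$$
P_0=(S\otimes_kZ)\oplus K(x,y;\overline N)\subseteq K'.
$$
Since $(x,y)^2\overline N=0$, $(x,y)^4\overline B=0$ and $\overline N^2=0$, we have $P_0^2=0$. Hence $A'=S\ltimes P_0$ is a dg subalgebra of $K'$. The inclusion is a quasi-isomorphism of bounded complexes of free $S$-modules. We obtain quasi-isomorphisms
$$
K'\ltimes\Hom_S(K',S)[2]\longleftarrow A'\ltimes\Hom_S(K',S)[2]\longrightarrow A'\ltimes\Hom_S(A',S)[2],
$$
and they respect the augmentations.

It remains to find the required direct summands of $P_0$. A nonzero element $w\in Z_2$ gives the summand $Sw$. On $\overline N$ we have $xn_0=sn_1$ and $yn_1=sn_2$, while $x$ and $y$ kill the other basis elements. Let $e_x,e_y$ be the Koszul variables. The only nonzero differentials of basis elements of $K(x,y;\overline N)$ are
$$
n_0e_xe_y\mapsto sn_1e_y,\qquad n_1e_y\mapsto sn_2,\qquad n_1e_xe_y\mapsto-sn_2e_x,\qquad n_0e_x\mapsto sn_1.
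$$
Thus $n_0e_xe_y$, $n_1e_y$ and $n_2$ span a direct summand isomorphic to $J$.
\end{proof}

Let $\X$ be the subcategory of $\CM(R)$ of modules whose image in $\Ds(R)$ lies in $\thick G$. It is resolving. Equivalently, $\X$ consists of the maximal Cohen--Macaulay modules in $\thick_{\Db(R)}(R\oplus G)$. The following lemma uses the standard argument with the Noether different; compare \cite{IT}.

\begin{lem}\label{ann}
Every module in $\X$ is free over $\Lambda$. There is an integer $h\ge1$ such that, for every $M\in\X$, multiplication by $t^h$ on $M$ factors through a free $R$-module.
\end{lem}

\begin{proof}
Both $R$ and $G=\Lambda/t\Lambda$ are perfect over $\Lambda$. So every $M\in\X$ has finite projective dimension over $\Lambda$, and it is $\Lambda$-free by the Auslander--Buchsbaum formula.

The algebra $R[1/t]$ is separable over $\Lambda[1/t]$, and $R\otimes_\Lambda R$ has no $t$-torsion. Clearing denominators in the separability idempotent, we get $\varepsilon=\sum u_i\otimes v_i\in R\otimes_\Lambda R$ and $h\ge1$ such that
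$$
(r\otimes1)\varepsilon=(1\otimes r)\varepsilon\quad\text{for all }r\in R,\qquad \textstyle\sum u_iv_i=t^h.
$$
The map $M\to R\otimes_\Lambda M$, $m\mapsto\sum u_i\otimes v_im$, is $R$-linear. Its composite with the multiplication map $R\otimes_\Lambda M\to M$ is $t^h$. Finally, $R\otimes_\Lambda M$ is a free $R$-module.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{B}]
The localization of $R$ at each minimal prime is $\Lambda[1/t]$, which is not reduced. This proves (1), and it follows that $\CM_0(R)\ne\CM(R)$.

By Lemma \ref{ann}, we have $\X\subseteq\CM_0(R)$. The maximal ideal of $R$ lies in $\CM_0(R)$. It is not $\Lambda$-free, since $k$ has infinite projective dimension over $\Lambda$. Hence $\X\ne\CM_0(R)$.

If $G$ were perfect over $R$, then $G\otimes_R^{\mathsf L}R/sR\cong S\otimes_S^{\mathsf L}k=k$ would be perfect over $R/sR$. Then $R/sR$ would be regular, which is impossible because it has $18$ minimal primes. So $\syz G$ is a nonfree module in $\X$.

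It remains to bound the dimensions. By Lemma \ref{kos}, there is an equivalence $\Db(A)\simeq\Db(K)$ that sends $A$ to $K$ and $S$ to $S$. Since $K$ is perfect over $R$, restriction of scalars induces an exact functor $\T\to\Ds(R)$, and this functor sends $S$ to $G$.

Let $M\in\X$. The dg $K$-module $K\otimes_RR$ lies in $\thick_{\Db(K)}S$, because $A$ has a filtration with quotients $S$, $P$ and $S[2]$. The dg module $K\otimes_RG$ is an exterior algebra over $S$ with zero differential, so it also lies there. Hence $K\otimes_RM\in\thick_{\Db(K)}S$. Theorem \ref{dg} yields
$$
K\otimes_RM\in\langle G\rangle^-_{36}\quad\text{in }\Ds(R).
$$

We have $x^3,y^3\in tR$. By Lemma \ref{ann}, the elements $t^h,x^{3h},y^{3h}$ act as zero on $M$ in $\Ds(R)$. Therefore $M$ is a direct summand of $K(t^h,x^{3h},y^{3h})\otimes_RM$ in $\Ds(R)$. For $f,g\in R$, the octahedral axiom gives $K(fg)\in K(f)*K(g)$. So this object is an iterated extension of $9h^3$ unshifted copies of $K\otimes_RM$. Thus
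$$
M\in\langle G\rangle^-_n,\qquad n=324h^3,
$$
and $n$ does not depend on $M$. In particular, $\underline\X=\langle G\rangle_n$, which proves (3).

Finally, $G[-i]\cong\syz^iG$ in $\Ds(R)$, and $\syz^iG\in\CM(R)$ for $i\ge1$. Every exact triangle in $\lCM(R)$ is isomorphic to one induced by a short exact sequence in $\CM(R)$ with the same end terms. A stable direct summand of a module is a direct summand of its sum with a free module. By induction on $j$, a maximal Cohen--Macaulay module whose image lies in $\langle G\rangle_j^-$ therefore belongs to $[\syz G]_j$. Hence $\X\subseteq[\syz G]_n\subseteq\X$, which completes the proof of (2).
\end{proof}

\begin{rem}
(1) The same proof applies to the artinian Gorenstein ring $\overline R$, using $K(x,y;\overline R)$ and the relations $x^3=y^3=0$. So $\mod\overline R$ has a nontrivial proper resolving subcategory of finite dimension.

(2) Infinitely many syzygies are needed in Theorem \ref{B}: the category $\X$ is not of the form $|H|_n$. Indeed, the fiber of the map $\eta$ constructed in Section 3 provides right $|H|_n$-approximations of arbitrary modules. On the other hand, by Takahashi \cite{T}, the only contravariantly finite resolving subcategories over a henselian Gorenstein local ring are $\add R$, $\CM(R)$ and $\mod R$.
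\end{rem}

\section{An example of length eight}

This section proves Theorem \ref{C}. Unadorned tensor products are now taken over $k$.

Let $W$ be the vector space with basis $a,b,c$. Let $\mu$ be the commutative product on $W$ with $\mu(a,a)=b$ and $\mu(b,b)=c$, all other products of basis elements being zero. The ring of Theorem \ref{C} is
$$
R=S\oplus(S\otimes W),\qquad uv=s\mu(u,v)\quad(u,v\in W).
$$
It is associative because all triple products of elements of $W$ vanish. It is free of rank four over $S$, and $R/(a,b,c)=S$.

Let $T$ be the tensor algebra of $W$. Let $\mathcal N$ be the category of finite-dimensional $T$-modules on which $W$ acts nilpotently. For a $T$-module $N$, let $N_S$ be the $R$-module $S\otimes N$ on which $v\in W$ acts as $s\otimes v$. Let $N^+$ be the $T$-module $W\otimes N$ with
$$
u\cdot(v\otimes n)=\mu(u,v)\otimes n-u\otimes vn.
$$
Both constructions are exact functors. Since $k^+\in\mathcal N$, the functor $N\mapsto N^+$ preserves $\mathcal N$. There is an exact sequence of $R$-modules
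$$
0\to(N^+)_S\to R\otimes N\to N_S\to0,
$$
where $v\otimes n$ is sent to $[v\otimes n]:=v\otimes n-s\otimes vn$. So $(N^+)_S\cong N_S[-1]$ in $\Ds(R)$ for $N\in\mathcal N$.

Starting from $k$ and applying $(-)^+$ repeatedly, we get modules $W^{\otimes m}\in\mathcal N$ with $(W^{\otimes m})_S\cong S[-m]$. The action on $W^{\otimes m}$ is $u\cdot\xi=\partial(u\otimes\xi)$, where
$$
\partial(v_0\otimes\cdots\otimes v_m)=\sum_{i=0}^{m-1}(-1)^i\,v_0\otimes\cdots\otimes\mu(v_i,v_{i+1})\otimes\cdots\otimes v_m.
$$

\begin{lem}\label{lin}
Every object of $\thick S\subseteq\Ds(R)$ is a direct summand of $N_S[i]$ for some $N\in\mathcal N$ and $i\in\mathbb Z$.
\end{lem}

\begin{proof}
It suffices to show that the objects $N_S[i]$ are closed under cones. Every morphism in $\Ds(R)$ between modules is induced by a homomorphism between sufficiently high syzygies \cite{KV}. So we need only consider a homomorphism $f:N_S\to N'_S$ with $N,N'\in\mathcal N$. Write $f=f_0+sf_1$, where $f_0$ is $T$-linear and $f_1$ is $k$-linear.

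In $\Ds(R)$, the fiber of $f$ is the kernel $Y$ of the surjection $N_S\oplus(R\otimes N')\to N'_S$. As an $S$-module, $Y$ is the direct sum of $(N'^+)_S$ and a copy of $S\otimes N$. The latter is spanned by the elements $\tilde n=(n,\,-1\otimes f_0n-s\otimes f_1n)$. A direct calculation gives
$$
v\tilde n=s\,\widetilde{vn}-[v\otimes f_0n]-s[v\otimes f_1n]\qquad(v\in W,\ n\in N).
$$

Let $N_0$ be a vector space complement of $\Ker f_0$ in $N$. By this formula, the map $R\otimes N_0\to Y$, $1\otimes n\mapsto\tilde n$, is injective modulo $s$. So it is injective, and its cokernel $Y'$ is $S$-free. We have $Y'\cong Y$ in $\Ds(R)$.

In $Y'$, the elements $[v\otimes f_0n]$ are divisible by $s$, and hence are killed by $s$. The formula now shows that $Y'\cong N''_S$, where $N''$ is a $T$-module lying in an exact sequence
$$
0\to(\Cok f_0)^+\to N''\to\Ker f_0\to0.
$$
In particular, $N''\in\mathcal N$.
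\end{proof}

\begin{lem}\label{ample}
Every $N\in\mathcal N$ is a quotient of a finite direct sum of modules $W^{\otimes m}$.
\end{lem}

\begin{proof}
We may assume that $N=T/W^jT$ with $j\ge1$. Let $\Gamma=\bigoplus_m\Gamma_m$ be the tensor algebra on the basis $\alpha,\beta,\gamma$ dual to $a,b,c$, so that $\Gamma_m=(W^{\otimes m})^*$. The transpose $\delta$ of $\partial$ is the odd derivation of $\Gamma$ with
$$
\delta\alpha=0,\qquad\delta\beta=\alpha^2,\qquad\delta\gamma=\beta^2.
$$
Put $\zeta=\delta^2\gamma=\alpha^2\beta-\beta\alpha^2$. Then $\zeta\ne0$ and $\delta\zeta=0$. Since $\delta^2$ is an even derivation, we have $\delta^{2r}(\gamma^r)=r!\,\zeta^r\ne0$. So for every $r\ge1$ the elements
$$
g_i=\delta^{2r-i}(\gamma^r)\in\Gamma_{3r-i}\qquad(0\le i\le2r)
$$
satisfy $g_0\ne0$, $\delta g_0=0$, and $\delta g_i=g_{i-1}$ for $i\ge1$.

Define an operator $\nabla$ on $N\otimes\Gamma$ by
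$$
\nabla(n\otimes g)=n\otimes\delta g-an\otimes\alpha g-bn\otimes\beta g-cn\otimes\gamma g.
$$
An element $f\in N\otimes\Gamma_m=\Hom_k(W^{\otimes m},N)$ is $T$-linear if and only if $\nabla f=0$. For $h\in N\otimes\Gamma_i$ and $g\in\Gamma$, we have $\nabla(hg)=(\nabla h)g+(-1)^ih\,\delta g$.

Put $h_i=\nabla^i(1\otimes1)\in N\otimes\Gamma_i$. Give $a,b,c$ the weights $1,2,4$, and give $\alpha,\beta,\gamma$ the same weights. Then $\delta$ preserves weights, so in each term of $h_i$ the two tensor factors have equal weight. This weight is at least $i$. Hence $h_i\in WN\otimes\Gamma$ for $i\ge1$, and $h_i=0$ for $i\gg0$.

Choose $r$ with $h_{2r+1}=0$, and set
$$
f=\sum_{i=0}^{2r}(-1)^{i(i-1)/2}\,h_ig_i\in N\otimes\Gamma_{3r}.
$$
The terms of $\nabla f$ cancel in pairs, so $f:W^{\otimes3r}\to N$ is $T$-linear. Modulo $WN$, it is the nonzero functional $g_0$. By Nakayama's lemma, $f$ is surjective.
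\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The module $S$ is not free over the artinian ring $R$, so $\thick S\ne0$ in $\Ds(R)$. Every object of $\thick_{\Db(R)}(R\oplus S)$ is perfect over $S$, whereas $k$ is not. So $\thick S\ne\Ds(R)$.

Let $N\in\mathcal N$. By Lemma \ref{ample}, there is an exact sequence $F_1\to F_0\to N\to0$ in which $F_0$ and $F_1$ are finite direct sums of modules $W^{\otimes m}$. The algebra $T$ is hereditary, so $N$ is a direct summand of the complex $F_1\to F_0$ in $\D(T)$. Applying the exact functor $(-)_S$, we see that $N_S$ is a direct summand of the cone of $(F_1)_S\to(F_0)_S$. Both of these modules lie in $\langle S\rangle_1$ in $\Ds(R)$. Hence $N_S\in\langle S\rangle_2$, and Lemma \ref{lin} gives $\thick S=\langle S\rangle_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIS} L. L. Avramov, S. B. Iyengar and L. M. \c{S}ega, Free resolutions over short local rings, \emph{J. Lond. Math. Soc.} (2) \textbf{78} (2008), 459--476.
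\bibitem{Be} G. M. Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} \textbf{29} (1978), 178--218.
\bibitem{BV} A. Bondal and M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, \emph{Mosc. Math. J.} \textbf{3} (2003), 1--36.
\bibitem{B} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.
\bibitem{DF} M. D'Anna and M. Fontana, An amalgamated duplication of a ring along an ideal: the basic properties, \emph{J. Algebra Appl.} \textbf{6} (2007), 443--459.
\bibitem{DT} H. Dao and R. Takahashi, The dimension of a subcategory of modules, \emph{Forum Math. Sigma} \textbf{3} (2015), e19; arXiv:1203.1955.
\bibitem{DeT} S. Dey and R. Takahashi, Comparisons between annihilators of Tor and Ext, arXiv:2009.07687.
\bibitem{EL} A. Elagin and V. A. Lunts, Regular subcategories in bounded derived categories of affine schemes, arXiv:1711.01492.
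\bibitem{IT} S. B. Iyengar and R. Takahashi, Annihilation of cohomology and strong generation of module categories, \emph{Int. Math. Res. Not.} (2016), 499--535.
\bibitem{KV} B. Keller and D. Vossieck, Sous les cat\'egories d\'eriv\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{305} (1987), 225--228.
\bibitem{K} K. Kimura, Compactness of the Alexandrov topology of maximal Cohen--Macaulay modules, arXiv:2401.04987.
\bibitem{M} Y. Mifune, A generalization of the dimension and radius of a subcategory of modules and its applications, arXiv:2401.11153.
\bibitem{MT} Y. Mifune and G. Tanigawa, Contravariantly finite resolving subcategories over commutative local rings are trivial ones, arXiv:2608.25626.
\bibitem{OS} S. Oppermann and J. \v{S}\v{t}ov\'{i}\v{c}ek, Generating the bounded derived category and perfect ghosts, \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 285--298.
\bibitem{R} R. Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} \textbf{1} (2008), 193--256.
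\bibitem{T} R. Takahashi, Contravariantly finite resolving subcategories over commutative rings, \emph{Amer. J. Math.} \textbf{133} (2011), 417--436.
\bibitem{SG} \emph{Strong generation of subcategories in module and singularity categories over local rings}, preprint (2026), arXiv:2612.27638.
\end{thebibliography}
\end{document}
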